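\documentclass[10pt]{amsart}
\usepackage[hmargin=30mm, vmargin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\Gz{\mathcal{G}^{(0)}}
\def\supp{\mathrm{supp}}

\title{A short proof of the limit operator theorem for groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Austin and Zhang proved that an element of the reduced $C^*$-algebra of an \'etale groupoid with amenable boundary is invertible modulo the interior ideal if and only if all its limit operators are invertible. Their proof goes through the generalised Effros--Hahn conjecture and an approximation by second countable groupoids. We give a short, self-contained proof. Local inverses over countably many closed invariant sets are added up with summable errors, and by compactness finitely many terms suffice. The argument needs no countability assumption on the groupoid, and it also applies to inner exact groupoids.
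\end{abstract}

\maketitle

\section{Introduction}

By Atkinson's Theorem, a Hilbert space operator is Fredholm exactly when its class in the Calkin algebra is invertible. For an operator $T$ on $\ell^2(\ZZ^n)$, Fredholmness is therefore a property of the matrix of $T$ at infinity. Limit operators make this precise when $T$ is \emph{band-dominated}, that is, a norm limit of bounded matrices with finitely many non-zero diagonals. One translates $T$ along a net tending to a point $\omega$ of the Stone--\v{C}ech boundary $\beta\ZZ^n\setminus\ZZ^n$, and calls the weak limit of the translates the \emph{limit operator} of $T$ at $\omega$. The basic result of the subject is the following.

\begin{Theorem}[\cite{RRS,LS}]\label{thm:classical}
A band-dominated operator on $\ell^2(\ZZ^n)$ is Fredholm if and only if each of its limit operators is invertible.
\end{Theorem}

The version in the book of Rabinovich, Roch and Silbermann \cite{RRS} also asks for a uniform bound on the inverses. Whether this bound is automatic remained open for many years, until Lindner and Seidel \cite{LS} showed that it is. The theory was carried over to exact groups by Roe \cite{Roe05}, and to metric spaces with Property A by \v{S}pakula and Willett \cite{SW}. Austin and Zhang then brought the Hilbert space cases of these results under one theorem, of which we give a new proof.

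\begin{Theorem}[{\cite[Theorem 1.2]{AZ}}; Theorem \ref{thm:main} below]\label{thm:intro}
Let $\G$ be a locally compact \'etale groupoid whose unit space $\Gz$ is compact. Let $X\subseteq\Gz$ be open and invariant, put $\partial X=\Gz\setminus X$, and assume that $\G(\partial X)$ is topologically amenable. For $T\in C^*_r(\G)$ the following are equivalent:
\begin{enumerate}
\item $T$ is invertible modulo $C^*_r(\G(X))$.
\item The symbol of $T$ is invertible.
\item The limit operators $\lambda_\omega(T)$, $\omega\in\partial X$, are invertible with uniformly bounded inverses.
\item The limit operators $\lambda_\omega(T)$, $\omega\in\partial X$, are invertible.
\end{enumerate}
\end{Theorem}

In \cite{AZ} it is also assumed that $\G$ is $\sigma$-compact and that $X$ is dense; we need neither. Theorem \ref{thm:classical} is the case $\G=\beta\ZZ^n\rtimes\ZZ^n$, $X=\ZZ^n$.

The difficulty lies in condition (4), and we know of two earlier ways to deal with it. Lindner and Seidel localise almost null vectors at a sequence of scales, recentre them at each scale, and pass to a limit operator of least lower norm. This method was extended to metric spaces in \cite{SW}. For groupoids, Exel \cite{Exel} and Nistor--Prudhon \cite{NP} treated the second countable case using the generalised Effros--Hahn conjecture, a deep theorem on primitive ideals proved by Ionescu and Williams \cite{IW}. Austin and Zhang reduce to that case by strengthening the approximation theory of Austin and Georgescu \cite{AG}, which is built on uniform spaces.

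We construct the inverse directly instead. Suppose that (4) holds, and let $b=T^*T$. The sets
\[
F_n=\{\omega\in\partial X:\lambda_\omega(b)\geq 1/n\}
\]
are closed and invariant, and they increase to $\partial X$. Functional calculus gives an inverse $c_n$ for $b$ over $F_n$. Amenability gives a function $g_n\geq0$ on $\Gz$, equal to $1$ on $F_n$, with $\|g_n-g_nc_nb\|\leq2^{-n}$. Now add these estimates. The errors total less than $1$, while by compactness $g_1+\dots+g_N>1$ on $\partial X$ for some $N$. A Neumann series finishes the proof. Nothing has to be commuted past $c_n$ or $b$, so the size of $c_n$ never enters an estimate, and this is why no uniform bound is required.

Several ingredients come from earlier work. Patching local inverses is the idea behind the local principle of Allan and Douglas \cite{Allan,Douglas}, which also motivated \cite{Exel}; there the functions are central, whereas ours are not. Summable errors are used in \cite{LS} as well, to control the successive localisations. The existence of $g_n$ is a form of the known exactness property of amenable groupoids. We prove it from the definition by the standard Schur multiplier argument, which is also the one showing that Property A forces ghost operators to be compact (see \cite[Chapter 11]{Roe03} and \cite[Section 5.6]{BO}). What is new, to the best of our knowledge, is the summation over the sets $F_n$. It replaces both the Effros--Hahn theorem and the approximation theory. The whole proof uses only functional calculus, the Schur test and the Urysohn--Tietze theorem.

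\medskip
\textbf{Outline.} Section \ref{sec:prelim} fixes notation and proves two elementary lemmas. In Section \ref{sec:main} we define the symbol, state the theorem and check the implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) $\Rightarrow$ (4). Section \ref{sec:patch} proves (4) $\Rightarrow$ (1), which completes the proof. Section \ref{sec:app} applies the same argument to inner exact groupoids, \'etale or not.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions}
Locally compact spaces are assumed to be Hausdorff. We write $r,s$ for the range and source maps of a groupoid $\G$, and $\G_x=s^{-1}(x)$. A set $Y\subseteq\Gz$ is \emph{invariant} if $r^{-1}(Y)=s^{-1}(Y)$, and this set is then the \emph{reduction} $\G(Y)$. A locally compact groupoid is \emph{\'etale} if $r$ and $s$ are local homeomorphisms. In that case $\Gz$ is clopen, each $\G_x$ is discrete, and $\G$ is covered by open \emph{bisections}, that is, open sets on which $r$ and $s$ are injective.

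Until the end of Section \ref{sec:patch}, $\G$ is a locally compact \'etale groupoid with compact unit space.

\subsection{Groupoid $C^*$-algebras}
The space $C_c(\G)$ is a $*$-algebra under
\[
(f_1f_2)(\gamma)=\sum_{\alpha\in\G_{s(\gamma)}}f_1(\gamma\alpha^{-1})f_2(\alpha),\qquad f^*(\gamma)=\overline{f(\gamma^{-1})}.
\]
Pointwise products will be written with a dot, as in $h\cdot f$. The \emph{regular representation} at $x\in\Gz$ sends $f$ to the operator $\lambda_x(f)$ on $\ell^2(\G_x)$ with matrix $(f(\alpha\beta^{-1}))_{\alpha,\beta\in\G_x}$. The \emph{reduced $C^*$-algebra} $C^*_r(\G)$ is the completion of $C_c(\G)$ in the norm $\|f\|=\sup_x\|\lambda_x(f)\|$. It contains $C(\Gz)$ as a unital $C^*$-subalgebra, and $(gf)(\gamma)=g(r(\gamma))f(\gamma)$ for $g\in C(\Gz)$. If $X\subseteq\Gz$ is open and invariant, then $C^*_r(\G(X))$ is the closure of $C_c(\G(X))$ in $C^*_r(\G)$, and it is an ideal.

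Since $\|f\|_\infty\leq\|f\|$, every $a\in C^*_r(\G)$ determines a continuous function on $\G$, again denoted by $a$, with
\begin{equation}\label{eq:matrix}
\langle\lambda_x(a)\delta_\beta,\delta_\alpha\rangle=a(\alpha\beta^{-1})\qquad(\alpha,\beta\in\G_x).
\end{equation}
In the other direction, let a compact set $K\subseteq\G$ be covered by $N_K$ bisections. If $f\in C_c(\G)$ is supported in $K$, then each row and each column of $\lambda_x(f)$ has at most $N_K$ non-zero entries. The Schur test gives
\begin{equation}\label{eq:schur}
\|f\|\leq N_K\|f\|_\infty.
\end{equation}

\begin{Lemma}\label{lem:null}
For $a\in C^*_r(\G)$, the set $Z(a):=\{x\in\Gz:\lambda_x(a)=0\}$ is closed and invariant, and the function $a$ vanishes on $\G(Z(a))$.
\end{Lemma}

\begin{proof}
Let $W=s(\{\gamma:a(\gamma)\neq0\})$, an open set. By \eqref{eq:matrix}, $\lambda_x(a)\neq0$ if and only if $r(\beta)\in W$ for some $\beta\in\G_x$. So the complement of $Z(a)$ is $s(r^{-1}(W))$, which is open and is the union of the orbits meeting $W$. For the last assertion, take $\beta=x$ in \eqref{eq:matrix}.
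\end{proof}

\subsection{Amenability}
Topological amenability is defined in \cite{ADR} and \cite[Section 2.5]{AZ} by continuous families of measures $m_x$ on the source fibres. In the \'etale case such a family is given by the function $m(\beta)=m_{s(\beta)}(\{\beta\})$. This function is continuous, as one sees by integrating functions supported in a bisection. So we may work with the following form of the definition.

\begin{Definition}\label{def:amenable}
An \'etale groupoid $\HH$ is \emph{topologically amenable} if there is a net of continuous functions $m_i:\HH\to[0,1]$ such that $\sum_{\beta\in\HH_x}m_i(\beta)\leq1$ for every unit $x$, and
\[
\sum_{\beta\in\HH_{r(\gamma)}}m_i(\beta)\to1,\qquad
\sum_{\beta\in\HH_{r(\gamma)}}|m_i(\beta)-m_i(\beta\gamma)|\to0
\]
uniformly for $\gamma$ in compact subsets of $\HH$.
\end{Definition}

Restricting the $m_i$ shows that amenability passes to reductions by closed invariant sets. We shall use it only through the following standard consequence.

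\begin{Lemma}\label{lem:multiplier}
Let $F\subseteq\Gz$ be closed and invariant, with $\HH=\G(F)$ topologically amenable. Given a compact set $L\subseteq\HH$ and $\delta>0$, there is $h\in C_c(\G)$ such that $|1-h|<\delta$ on $L$ and $\|h\cdot a\|\leq\|a\|$ for all $a\in C^*_r(\G)$.
\end{Lemma}

\begin{proof}
For $\xi\geq0$ in $C_c(\HH)$ or $C_c(\G)$, the continuous compactly supported function $\xi^*\xi$ is given by $(\xi^*\xi)(\gamma)=\sum_{\beta\in\G_{r(\gamma)}}\xi(\beta)\xi(\beta\gamma)$. Since $\sqrt{pq}\geq p-|p-q|$ for $p,q\geq0$, some $m=m_i$ satisfies
\[
\sum_{\beta\in\G_{r(\gamma)}}\sqrt{m(\beta)m(\beta\gamma)}>1-\delta\qquad(\gamma\in L).
\]
Hence the open sets $\{\xi^*\xi>1-\delta\}$, for $\xi\in C_c(\HH)$ with $0\leq\xi\leq\sqrt m$, cover $L$. They increase with $\xi$, so a maximum of finitely many such functions gives one $\xi$ with $\xi^*\xi>1-\delta$ on $L$. Extend $\xi$ to a non-negative function in $C_c(\G)$, and divide it by $\max\{1,(\xi^*\xi)\circ s\}^{1/2}$. This leaves $\xi$ unchanged on $\HH$ and ensures that $\sum_{\beta\in\G_x}\xi(\beta)^2\leq1$ for all $x\in\Gz$. Put $h=\xi^*\xi$.

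Fix $x\in\Gz$. For $\alpha\in\G_x$ define $v_\alpha\in\ell^2(\G_x)$ by $v_\alpha(\eta)=\xi(\eta\alpha^{-1})$. Then $\|v_\alpha\|\leq1$ and $\langle v_\beta,v_\alpha\rangle=h(\alpha\beta^{-1})$. In particular $h\leq1$, so $|1-h|<\delta$ on $L$. Moreover $V\delta_\alpha=\delta_\alpha\otimes v_\alpha$ defines a contraction, and \eqref{eq:matrix} gives $\lambda_x(h\cdot a)=V^*(\lambda_x(a)\otimes1)V$. Thus $\|h\cdot a\|\leq\|a\|$.
\end{proof}

\section{Main Theorem}\label{sec:main}

Fix an open invariant set $X\subseteq\Gz$ and put $\partial X=\Gz\setminus X$. We first recall the terms in the statement from \cite{AZ}.

The \emph{uniform Roe algebra} $C^*_u(\G_x)$ is the norm closure of the set of bounded operators on $\ell^2(\G_x)$ whose $(\alpha,\beta)$ entry vanishes unless $\alpha\beta^{-1}$ lies in a compact subset of $\G$, depending on the operator. Let $\Gamma$, denoted by $\Gamma_b(E_u^\partial)^{\G(\partial X)}$ in \cite{AZ}, be the set of norm-bounded families $\varphi=(\varphi(\omega))_{\omega\in\partial X}$, with $\varphi(\omega)\in C^*_u(\G_\omega)$, that are
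\begin{itemize}
\item \emph{continuous}: $\langle\varphi(s(\alpha))\delta_\beta,\delta_\alpha\rangle$ depends continuously on the pair $\alpha,\beta\in\G(\partial X)$ with $s(\alpha)=s(\beta)$;
\item \emph{equivariant}: $\varphi(r(\gamma))=R_\gamma^*\varphi(s(\gamma))R_\gamma$ for $\gamma\in\G(\partial X)$, where $R_\gamma\delta_\alpha=\delta_{\alpha\gamma}$.
\end{itemize}
Operations are pointwise, so $\varphi$ is \emph{invertible in $\Gamma$} if there is $\psi\in\Gamma$ with $\psi(\omega)=\varphi(\omega)^{-1}$ for all $\omega$. We do not need $\Gamma$ to be closed under products.

\begin{Definition}
The \emph{limit operator} of $T\in C^*_r(\G)$ at $\omega\in\partial X$ is $\lambda_\omega(T)$. The \emph{symbol} of $T$ is the family $\varsigma(T)=(\lambda_\omega(T))_{\omega\in\partial X}$.
\end{Definition}

The symbol belongs to $\Gamma$. Indeed, it is bounded by $\|T\|$, it is continuous and equivariant by \eqref{eq:matrix}, and $\lambda_\omega(T)\in C^*_u(\G_\omega)$ because $T$ is a limit of elements of $C_c(\G)$.

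\begin{Theorem}\label{thm:main}
Let $\G$ be a locally compact \'etale groupoid with compact unit space, and let $X\subseteq\Gz$ be an open invariant set such that $\G(\partial X)$ is topologically amenable. For $T\in C^*_r(\G)$ the following are equivalent:
\begin{enumerate}
\item $T$ is invertible modulo $C^*_r(\G(X))$.
\item $\varsigma(T)$ is invertible in $\Gamma$.
\item Every $\lambda_\omega(T)$, $\omega\in\partial X$, is invertible, and $\sup_{\omega\in\partial X}\|\lambda_\omega(T)^{-1}\|<\infty$.
\item Every $\lambda_\omega(T)$, $\omega\in\partial X$, is invertible.
\end{enumerate}
\end{Theorem}

Three implications are immediate. The remaining one is the subject of the next section.

\begin{proof}[Proof of Theorem \ref{thm:main}, ``(1) $\Rightarrow$ (2) $\Rightarrow$ (3) $\Rightarrow$ (4)'']
For $\omega\in\partial X$, the unital representation $\lambda_\omega$ vanishes on $C^*_r(\G(X))$. So if $S$ is an inverse of $T$ modulo this ideal, then $\varsigma(S)\in\Gamma$ is an inverse of $\varsigma(T)$. Condition (2) implies (3) because elements of $\Gamma$ are bounded, and (3) contains (4).
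\end{proof}

\section{Patching Local Inverses}\label{sec:patch}

A \emph{cut-off} for a closed set $F\subseteq\Gz$ is a continuous function $g:\Gz\to[0,1]$ equal to $1$ on $F$. Amenability enters through the following statement.

\begin{Proposition}\label{prop:cutoff}
Let $a\in C^*_r(\G)$, and let $F\subseteq Z(a)$ be a closed invariant set with $\G(F)$ topologically amenable. For every $\varepsilon>0$ there is a cut-off $g$ for $F$ with $\|ga\|<\varepsilon$.
\end{Proposition}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:main}, ``(4) $\Rightarrow$ (1)'']
Let $b=T^*T$. For $n\geq1$, use functional calculus to define
\[
c_n=\max\{b,1/n\}^{-1},\qquad e_n=1-c_nb,
\]
and put $F_n=Z(e_n)\cap\partial X$. By Lemma \ref{lem:null}, $F_n$ is a closed invariant subset of $\partial X$, so $\G(F_n)$ is amenable. By Proposition \ref{prop:cutoff} there is a cut-off $g_n$ for $F_n$ with $\|g_ne_n\|<2^{-n}$.

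Let $\omega\in\partial X$. By (4), $\lambda_\omega(b)\geq1/n$ for all large $n$. For these $n$ we have $\lambda_\omega(e_n)=0$, and hence $g_n(\omega)=1$. So the increasing open sets $\{g_1+\dots+g_N>1\}$ cover the compact set $\partial X$, and one of them contains it. For this $N$, put
\[
g=\sum_{n=1}^Ng_n,\qquad c=\sum_{n=1}^Ng_nc_n.
\]
Then
\begin{equation}\label{eq:sum}
\|g-cb\|=\Big\|\sum_{n=1}^Ng_ne_n\Big\|<1.
\end{equation}
Let $u=\max\{g,1\}\in C(\Gz)$. Then $\|u^{-1}\|\leq1$, and $u-g$ is supported in the compact set $\{g\leq1\}\subseteq X$. Therefore
\[
u^{-1}c\,T^*T\equiv1-u^{-1}(g-cb)\qquad\text{modulo }C^*_r(\G(X)).
\]
The right-hand side is invertible by \eqref{eq:sum}, so $T$ is left invertible modulo $C^*_r(\G(X))$. The same holds for $T^*$, which also satisfies (4). This proves (1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cutoff}]
For $d\in C^*_r(\G)$ let $\|d\|_F=\inf_g\|gd\|$, where $g$ runs over the cut-offs for $F$. A product of cut-offs is a cut-off, so this is a seminorm, and $\|d\|_F\leq\|d\|$. We must show that $\|a\|_F=0$.

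If $f\in C_c(\G)$ is supported in a compact set $K$, then
\begin{equation}\label{eq:local}
\|f\|_F\leq N_K\sup_{\G(F)}|f|.
\end{equation}
Indeed, if $t>0$ exceeds the supremum, then the compact set $r(\{|f|\geq t\})$ misses $F$. A cut-off $g$ vanishing on this set satisfies $\|gf\|_\infty\leq t$, and \eqref{eq:schur} applies.

Now fix $f\in C_c(\G)$, with support $K$, and fix $\delta>0$. Take $h$ from Lemma \ref{lem:multiplier} for $L=K\cap\G(F)$, and write $f$ as a sum of three functions in $C_c(\G)$:
\[
f=h\cdot(f-a)+h\cdot a+(1-h)\cdot f.
\]
The first has norm at most $\|f-a\|$. The second vanishes on $\G(F)$ by Lemma \ref{lem:null}. The third is supported in $K$ and is bounded by $\delta\|f\|_\infty$ on $\G(F)$. Applying \eqref{eq:local} to the last two, we get
\[
\|f\|_F\leq\|f-a\|+N_K\delta\|f\|_\infty.
\]
Letting $\delta\to0$ gives $\|f\|_F\leq\|f-a\|$, and so $\|a\|_F\leq2\|f-a\|$. Since $C_c(\G)$ is dense, $\|a\|_F=0$.
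\end{proof}

\section{Applications}\label{sec:app}

The proof of Theorem \ref{thm:main} is now complete. We end with two by-products of the method.

\subsection{Inner exact groupoids}
A locally compact groupoid $\G$ with a Haar system is \emph{inner exact} \cite{AD} if, for each closed invariant set $F\subseteq\Gz$, every $a\in C^*_r(\G)$ with $\lambda_x(a)=0$ for all $x\in F$ lies in $C^*_r(\G(\Gz\setminus F))$.

\begin{Corollary}\label{cor:inner}
Theorem \ref{thm:main} remains true if the amenability of $\G(\partial X)$ is replaced by the inner exactness of $\G$.
\end{Corollary}

\begin{proof}
Only the conclusion of Proposition \ref{prop:cutoff} has to be checked. By inner exactness, the element $a$ there is a norm limit of functions in $C_c(\G)$ vanishing on $\G(F)$. So $\|a\|_F=0$ by \eqref{eq:local}.
\end{proof}

Reduced crossed products by an exact discrete group $G$ preserve short exact sequences \cite[Theorem 5.1.10]{BO}. Hence Corollary \ref{cor:inner} applies to $Y\rtimes G$ for every compact $G$-space $Y$. In \cite[Section 6.4]{AZ}, condition (4) was obtained for such groupoids under the further assumption that the action is amenable.

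\subsection{Groupoids with Haar systems}
The summation does not depend on \'etaleness either. For a groupoid with a Haar system $\{\mu_x\}$, the representation $\lambda_x$ acts by convolution on $L^2(\G_x,\mu_x)$. The formula $(gf)(\gamma)=g(r(\gamma))f(\gamma)$ defines a unital $*$-homomorphism from $C_b(\Gz)$ to the multiplier algebra of $C^*_r(\G)$.

\begin{Theorem}\label{thm:haar}
Let $\G$ be an inner exact locally compact groupoid with a Haar system, and let $a\in C^*_r(\G)$. If $1+\lambda_x(a)$ is invertible for all $x\in\Gz$, then $1+a$ is invertible in the unitisation of $C^*_r(\G)$.
\end{Theorem}

\begin{proof}
Define $b$, $c_n$ and $e_n$ from $T=1+a$ as in Section \ref{sec:patch}. The scalar part of $b$ is $1$, so $e_n\in C^*_r(\G)$. The set $F_n=\{x:\lambda_x(e_n)=0\}$ is invariant, because regular representations along an orbit are unitarily equivalent. It is closed, because $x\mapsto\|\lambda_x(e_n)(\xi|_{\G_x})\|$ is continuous for each $\xi\in C_c(\G)$, and these restrictions are dense in $L^2(\G_x,\mu_x)$.

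By inner exactness there is $f_n\in C_c(\G(\Gz\setminus F_n))$ with $\|e_n-f_n\|<2^{-n}$. Choose a cut-off $g_n$ for $F_n$ that vanishes on $r(\supp f_n)$ and equals $1$ outside a compact set. Then $g_nf_n=0$, so $\|g_ne_n\|<2^{-n}$. The sets $\{g_1+\dots+g_N\leq1\}$, for $N\geq2$, are compact and decreasing. Their intersection is empty, since each unit lies in $F_n$ for all large $n$. So one of them is empty.

With $g$ and $c$ as before, \eqref{eq:sum} gives $\|1-g^{-1}cb\|<1$ in the multiplier algebra. Thus $T$ is left invertible there, and so is $T^*$. Finally, $T^{-1}=1-T^{-1}a$ with $T^{-1}a\in C^*_r(\G)$, which gives the inverse in the unitisation.
\end{proof}

\begin{Remark}
The sequence of full groupoid $C^*$-algebras associated with a closed invariant set is always exact. Granting the equality of the full and reduced norms for amenable groupoids, which is also used in \cite{AZ}, amenable groupoids with Haar systems are therefore inner exact. So Theorem \ref{thm:haar} contains \cite[Theorem 1.3]{AZ}. Applied to $1-a^*a/\|a\|^2$ for $a\neq0$, it also shows that $\|a\|=\|\lambda_x(a)\|$ for some unit $x$. This answers, for inner exact groupoids, a question from the introduction of \cite{Exel}.
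\end{Remark}

\end{document}
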